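\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,multirow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\Li}{\mathcal L}

\title{A short count of the groups generated by 3-state automata
over a 2-letter alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Very small automata can generate remarkable groups, and this has led to a
census of automaton groups by size. An \emph{$(m,n)$-automaton} is an
invertible automaton with $m$ states over an alphabet of $n$ letters. The
$(2,2)$-automata generate six groups~\cite{GNS}. The $5832$ automata of
size $(3,2)$ were studied by Bondarenko, Grigorchuk, Kravchenko, Muntyan,
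Nekrashevych, Savchuk and \v{S}uni\'c~\cite{B+}, whose main theorem says
that they generate at most $122$ groups up to isomorphism.

The proof in~\cite{B+} has two stages. A table first sorts the automata
into $194$ classes under symmetry and minimization. Then $72$
identifications are made one class at a time, usually by determining the
group. Some of these use virtual endomorphisms of free abelian groups or
realizations of Baumslag--Solitar groups. Muntyan~\cite{Mun} lowered the
bound to $115$ (see~\cite[Section~2]{GS}), and we know of no better bound.

We give a proof that can be checked by hand, needs no table of all the
automata, and quotes no earlier result.

\begin{theorem}\label{t:main}
Up to isomorphism, the $(3,2)$-automata generate at most $120$ groups. In
particular, they generate at most $122$.
\end{theorem}

The proof separates the automata that contain a 2-state subautomaton from
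those that do not. In the first case the subautomaton is one of nine, and
the third state can be put in a normal form that depends on its number of
loops. This leaves $30$ groups. In the second case we count the orbits of
a group of four symmetries. There are $86$ free orbits, and we need to
know nothing about their groups. The other orbits consist of automata
with a symmetry, and that symmetry reduces their contribution to $4$
groups.

Seven explicit conjugations, which are not needed for
Theorem~\ref{t:main}, then improve on the bound $115$.

\begin{theorem}\label{t:more}
Up to isomorphism, the $(3,2)$-automata generate at most $113$ groups.
\end{theorem}

Several ingredients are known. The symmetries of
Section~\ref{s:prelim} are those of~\cite{B+}. Lemma~\ref{l:conj} is the
standard change of basis in a wreath recursion~\cite{Nek}. It is used
often in~\cite{B+}, as is the subgroup of even words in a group generated
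by involutions. Lemma~\ref{l:pairs} is the easy part of the classification
in~\cite{GNS}. The dichotomy in Lemma~\ref{l:doubled}(c) belongs to the
theory of abelian self-similar groups~\cite{NS,BS}. Most of the individual
isomorphisms that follow from our arguments are in~\cite{B+}, and we expect
that the others needed for Theorem~\ref{t:main} are in~\cite{Mun}. Our
contribution is the counting scheme and the uniform treatment of the third
state. The only isomorphisms that we believe to be new are those among
the groups numbered [864], [874] and [882] in~\cite{B+}. We do not treat
the other results of~\cite{B+}, on the finite, abelian, free and torsion
groups in the class.

\section{Binary tree automorphisms and automaton groups}\label{s:prelim}

Let $X=\{0,1\}$, let $X^*$ be the rooted tree of finite words over $X$,
and let $\s$ exchange $0$ and $1$. We write $f\in\Aut(X^*)$ as
$f=\s^\varepsilon(f_0,f_1)$, meaning that
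$f(xv)=\s^\varepsilon(x)f_x(v)$ for $x\in X$ and $v\in X^*$. The
automorphisms $f_0,f_1$ are the \emph{sections} of $f$, and
\[ (fg)_x=f_{g(x)}g_x. \]
We call $f$ \emph{active} if $\varepsilon=1$ and \emph{inactive} if
$\varepsilon=0$. We write $\s$ also for $\s(1,1)$, and put
$f^g=g^{-1}fg$. The group $K\wr C_2$ is $(K\times K)\rtimes\langle\s\rangle$,
and $D_4$ is the dihedral group of order $8$.

A \emph{recursion} is a finite system of equations
$s=\s^{\varepsilon_s}(s_0,s_1)$, one for each unknown $s$, in which the
$s_x$ are words in the unknowns and in given automorphisms. It has exactly
one solution, because it determines the action on each level from the
action on the level before. Similarly, a set of inactive automorphisms
that is closed under taking sections contains only the identity.

An \emph{automaton} is a recursion in which every $s_x$ is one of the
unknowns, now called \emph{states}. Its group is generated by the
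solution, and contains the sections of all its elements. A state $s$ is
\emph{doubled} if $s_0$ and $s_1$ are the same state. A \emph{loop} at $s$
is a letter $x$ for which $s_x$ is the state $s$. To \emph{reverse} $s$ is
to exchange $s_0$ and $s_1$ in its equation.

The involution $\mu=\s(\mu,\mu)$ changes every letter of every word. The
product rule gives three facts about the states $s$ of an automaton.
\begin{itemize}
\item[(S1)] The elements $s^{-1}$ solve the recursion obtained by
reversing all active states.
\item[(S2)] The elements $s^\mu$ solve the recursion obtained by
reversing all states.
\item[(S3)] The elements $\mu s$ solve the recursion obtained by changing
the activity of every state.
\end{itemize}
By (S1) and (S2), reversing all active states, or all inactive states,
does not change the isomorphism class of the group.

\section{Classification guide}\label{s:guide}

\begin{definition}
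A \emph{closed pair} consists of an active state and an inactive state
all of whose sections belong to the pair. A $(3,2)$-automaton is
\emph{reducible} if it has a closed pair.
\end{definition}

\begin{proposition}\label{p:red}
There is a list $\Li$ of at most $30$ groups, including $1$, $C_2$,
$C_2^2$, $C_2^3$, $\Z$ and $D_\infty$, such that the group of every
reducible automaton is isomorphic to a member of $\Li$.
\end{proposition}

If all three states have the same activity, the group is $1$ or
$\langle\mu\rangle$. Otherwise name the states $a,b,c$ so that $b$ and $c$
have the same activity. The automaton is then described by the activity of
$a$ and the triple of two-letter words $(w_a,w_b,w_c)$, where
$w_s=s_0s_1$. The \emph{pattern} of a word is the set of positions in
which $a$ occurs.

\begin{definition}
Such an automaton is \emph{irreducible} if $w_b$ and $w_c$ have different
patterns, $b$ occurs in $w_a$ or $w_c$, and $c$ occurs in $w_a$ or $w_b$.
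\end{definition}

If $w_b$ and $w_c$ have the same pattern, then $b=c$ in $\Aut(X^*)$, by
uniqueness of solutions. The group is then generated by a 2-state
automaton with one active state, and adjoining a trivial state makes that
automaton reducible. If one of the other two conditions fails, then
$\{a,c\}$ or $\{a,b\}$ is a closed pair. Thus every automaton that is not
irreducible generates a group in $\Li$, and Theorem~\ref{t:main} follows
from Proposition~\ref{p:red} and the next statement.

\begin{proposition}\label{p:irr}
Up to isomorphism, the irreducible automata generate at most $90$ groups
outside $\Li$.
\end{proposition}

\section{Tables of groups and isomorphisms}\label{s:tables}

Let $\{a,b\}$ be a closed pair with $a$ active, and let $t$ be the third
state. After reversals we may assume that $a$ is $\s(a,a)$, $\s(b,b)$ or
$\s(b,a)$, and that $b$ is $(b,b)$, $(a,a)$ or $(b,a)$.
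Table~\ref{tab:red} names these nine pairs; type F3 covers two of them.
The list $\Li$ begins with the six groups $1$, $C_2$, $C_2^2$, $\Z$,
$D_\infty$ and $L$, where $L$ is the group of the last pair (the
lamplighter group). The last two columns show how many groups are added
to $\Li$ in each case. The case of two loops adds none, so the total is
$6+8+16=30$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|c|c|}
\hline
Type & $a$ & $b$ & no loop at $t$ & one loop at $t$\\
\hline
F1 & $\s(a,a)$ & $(b,b)$ & \multirow{3}{*}{3} & 0\\
F2 & $\s(b,b)$ & $(b,b)$ & & 1\\
F3 & $\s(a,a)$ or $\s(b,b)$ & $(a,a)$ & & 2\\
\hline
Z1 & $\s(b,a)$ & $(b,b)$ & \multirow{2}{*}{2} & 1\\
Z2 & $\s(b,a)$ & $(a,a)$ & & 4\\
\hline
D1 & $\s(a,a)$ & $(b,a)$ & \multirow{2}{*}{2} & 1\\
D2 & $\s(b,b)$ & $(b,a)$ & & 5\\
\hline
L & $\s(b,a)$ & $(b,a)$ & 1 & 2\\
\hline
\end{tabular}
\caption{Closed pairs and their contributions to $\Li$.}\label{tab:red}
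\end{table}

Table~\ref{tab:iso} is used only for Theorem~\ref{t:more}, and is explained
in its proof. The subscript on a triple is $1$ if $a$ is active and $0$
if it is not. The numbers in brackets are those of the same automata, up
to symmetry, in~\cite{B+}. The isomorphisms in rows 1, 2, 3, 6 and 7 are
already in~\cite{B+}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|l|l|l|}
\hline
 & Automaton & $g_0,\ g_1$ & New generators & Result\\
\hline
1 & $(cc,bb,ba)_1$ [855] & $c,\ 1$ & $a,\ b,\ c$ & $(bb,bb,ba)_1$ [851]\\
2 & $(ca,bb,ba)_1$ [849] & $c^{-1},\ 1$ & $b,\ a^{-1}c^{-1},\ a^{-1}$
  & $(aa,bc,ba)_0$ [2852]\\
3 & $(cb,bb,ca)_1$ [933] & $a^{-1},\ 1$ & $b,\ a^{-1},\ ac^{-1}$
  & $(aa,bc,ba)_0$ [2852]\\
4 & $(cc,bc,ba)_1$ [882] & $c,\ a$ & $a,\ cbc,\ c$ & $(aa,bc,ba)_1$ [874]\\
5 & $(cc,cb,ba)_1$ [864] & $cba,\ b$ & $a,\ aba,\ bcb$
  & $(aa,bc,ba)_1$ [874]\\
6 & $(bb,cb,ca)_1$ [941] & $bhc,\ h$ & $a,\ b,\ c$ & $(cc,cb,ca)_1$ [945]\\
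7 & $(cb,bb,ba)_0$ [2287] & $1,\ a^{-1}c$ & $ba^{-1}c,\ b,\ c$
  & $(ba,aa,ac)_0$ [2403]\\
\hline
\end{tabular}
\caption{Seven further conjugations. In row 6, $h=(bh,bh)$.}\label{tab:iso}
\end{table}

\section{Proofs}\label{s:proofs}

We begin with four lemmas.

\begin{lemma}[Conjugation]\label{l:conj}
Let $g_0,g_1\in\Aut(X^*)$ and $\gamma=(g_0\gamma,g_1\gamma)$. Transform
decompositions by the rule
\[
 (f_0,f_1)\mapsto(f_0^{g_0},f_1^{g_1}),\qquad
 \s(f_0,f_1)\mapsto\s(g_1^{-1}f_0g_0,\ g_0^{-1}f_1g_1).
\]
If the transformed decompositions of finitely many elements, with the
sections written as words in these elements, form a recursion, then the
conjugates of the elements by $\gamma$ solve that recursion.
\end{lemma}

\begin{proof}
The element $f^\gamma$ has the same activity as $f$, and
$(f^\gamma)_x=(g_{f(x)}^{-1}f_xg_x)^\gamma$.
\end{proof}

We refer to this as \emph{transforming by $(g_0,g_1)$}.

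\begin{lemma}[Doubled states]\label{l:doubled}
Let $G$ be the group of an automaton.
\begin{itemize}
\item[\textup{(a)}] If all active states are doubled, then $s^2=1$ for
every state $s$.
\item[\textup{(b)}] If all states are doubled, then $G$ is an elementary
abelian $2$-group.
\item[\textup{(c)}] If one state is active and all the others are inactive
and doubled, then $G$ is abelian, and is either torsion free or an
elementary abelian $2$-group.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (S1). In (b), each state changes the letters in a
fixed set of positions.

In (c), one of any two distinct states has the form $u=(k,k)$, and
$[s,u]=([s_0,k],[s_1,k])$. So the commutators of states form a set of
inactive elements closed under sections, and $G$ is abelian. Suppose that
$G$ has torsion. It acts on each level as a $2$-group, so it contains an
involution. Passing to sections, we find an active involution $g\in G$.
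Every element of $G$ is $f$ or $gf$ with $f$ inactive, so its square is
$f^2=(f_0^2,f_1^2)$. The squares thus form a set of inactive elements
closed under sections, and are trivial.
\end{proof}

\begin{lemma}[Closed pairs]\label{l:pairs}
Let $K=\langle a,b\rangle$ for a pair in Table~\ref{tab:red}.
\begin{itemize}
\item In types \textup{F}, $K$ is an elementary abelian $2$-group. It
contains $\mu$ in types \textup{F1} and \textup{F3}.
\item In types \textup{Z}, $K=\langle a\rangle\cong\Z$. In \textup{Z1} we
have $b=1$ and $a^2=(a,a)$. In \textup{Z2} we have $b=a^{-2}$ and
$a^2=(a^{-1},a^{-1})$.
\item In types \textup{D}, $K=\langle a,b\mid a^2,b^2\rangle=D_\infty$.
\item In type \textup{L}, $ab^{-1}=ba^{-1}=\s$ and $b^{-1}a=\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
An active $f$ with $f^2=(f^{\pm1},f^{\pm1})$ has infinite order: a finite
order would be an even number $2n$, and then $f^n=1$.

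In types F use Lemma~\ref{l:doubled}(b). Either $a=\mu$, or we are in F2,
or $ab=\s(ab,ab)=\mu$. In types Z, $K$ is abelian by
Lemma~\ref{l:doubled}(c), and $a^2=(ab,ab)$. In Z2 this gives
$a^2b=(a^2b,a^2b)$, so $a^2b=1$. In both types $a$ has infinite order. In
types D, $a^2=b^2=1$ by Lemma~\ref{l:doubled}(a), and $r=ab$ equals
$\s(r,1)$ or $\s(1,r^{-1})$, so it has infinite order. In type L,
$a=\s b$. Hence $b^{-1}a=\s(a^{-1}b,b^{-1}a)$ is an involution, so it
equals both of its sections and is $\mu$.
\end{proof}

For $x,y\in X$ and $k\in\Aut(X^*)$, let $\ell_{yx}(k)$ be the automorphism
$f$ defined by $f(x)=y$, $f_x=f$ and $f_{1-x}=k$. Every state with exactly
one loop has this form. By uniqueness of solutions,
\begin{equation}\label{e:loop}
 \ell_{zy}(k)\,\ell_{yx}(k')=\ell_{zx}(kk'),\qquad \ell_{xx}(1)=1.
\end{equation}
In particular $k\mapsto\widehat k=\ell_{00}(k)=(\widehat k,k)$ is a
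homomorphism.

\begin{lemma}[One loop]\label{l:loop}
If a group $K\le\Aut(X^*)$ contains $\ell_{01}(m)$, then
\[ \langle K,\ell_{yx}(k)\rangle=\langle K,\widehat q\,\rangle,
   \qquad\text{where } q=m^yk\,m^{-x}. \]
\end{lemma}

\begin{proof}
By~\eqref{e:loop},
$\ell_{01}(m)^y\,\ell_{yx}(k)\,\ell_{01}(m)^{-x}=\ell_{00}(q)$.
\end{proof}

\subsection*{Proof of Proposition~\ref{p:red}}

Let $G=\langle K,t\rangle$. By Lemma~\ref{l:pairs}, $K$ is one of the
first six groups in $\Li$. In types F and D write $a=\s(z,z)$ with
$z\in\{a,b\}$.

\medskip\noindent\textbf{No loop at $t$.} Here $G\le K\wr C_2$.

\smallskip\emph{Types F.} Replacing $t$ by $at$ if necessary, assume that
$t\in K\times K$. Then $a^2=b^2=t^2=(at)^4=1$, and the doubled state $b$ is
central. So $G$ is a quotient of $D_4\times C_2$. This adds three groups:
$C_2^3$, $D_4$ and $D_4\times C_2$.

\smallskip\emph{Types Z.} Again assume that $t\in K\times K$, and identify
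$K\times K$ with $\Z^2$. Then $a^2=\pm(1,1)$, and conjugation by $a$
exchanges the coordinates. Let $t=(m,n)$ and $d=m-n$. We have
$G=E\cup aE$, where the lattice $E=\langle a^2,t,t^a\rangle$ is spanned by
$(1,1)$ and $(d,0)$. If $d=0$, then $G=K$. If $d\ne0$ is even, then $a^2$
and $u=(\frac d2,-\frac d2)$ form a basis of $E$, and $u^a=u^{-1}$. So
$G=\langle u\rangle\rtimes\langle a\rangle$ is the Klein bottle group. If
$d$ is odd, then $u=(\frac{1+d}2,\frac{1-d}2)$ and $u^a$ form a basis of
$E$, and $a^2=(uu^a)^{\pm1}$. So $au^{\mp1}$ is an involution exchanging
$u$ and $u^a$, and $G\cong\Z\wr C_2$. This adds two groups.

\smallskip\emph{Types D.} View $G$ as the subgroup of the abstract group
$D_\infty\wr C_2$ generated by $(b,a)$, $\s(z,z)$ and $t$. Conjugation by
$(b,a)$ exchanges $\s(a,a)$ and $\s(b,b)$. So the subgroup $K_0$ generated
by the first two elements does not depend on $z$, and it contains three of
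the eight possible values of $t$. Four more values, namely $(a,a)$,
$(b,b)$, $\s(b,a)$ and $\s(a,b)$, lie in $\s K_0\cup K_0\s$. The last is
$(a,b)$. This adds two groups: $\langle K_0,\s\rangle$ and
$\langle K_0,(a,b)\rangle$.

\smallskip\emph{Type L.} Since $\s\in K$, we may assume that $t$ is
inactive. The elements $(b,a)=b$ and $(a,b)=b^\s$ lie in $K$, while
$(a,a)b^{-1}=(\s,1)$ and $(b,b)b^{-1}=(1,\s)=(\s,1)^\s$. This adds one
group, $\langle K,(\s,1)\rangle$.

\medskip\noindent\textbf{Two loops at $t$.} Here $t=1$ or $t=\mu$, so we
need only consider $\langle K,\mu\rangle$. In types F it is an elementary
abelian $2$-group of rank at most $3$, by Lemma~\ref{l:doubled}(b). In
types D1 and L it is $K$. In types Z the state $b$ is doubled, so (S1) and
(S2) give $a^\mu=a^{-1}$, and the group is $D_\infty$. In type D2 we have
$\mu b=\s(\mu b,\mu a)$ and $\mu a=(\mu b,\mu b)$, which is a pair of type
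Z2 up to reversal. So $\langle K,\mu\rangle=\langle\mu b,\mu a,\mu\rangle$
is again $D_\infty$. Nothing is added.

\medskip\noindent\textbf{One loop at $t$.} Here $t=\ell_{yx}(k)$ with
$k\in\{a,b\}$. Lemma~\ref{l:loop} applies with $m=b$ in types Z and L,
where $a=\ell_{01}(b)$. It applies with $m=\mu$ in types F1, F3 and D1,
where $\mu=\ell_{01}(\mu)\in K$. In all these types
$G=\langle K,\widehat q\,\rangle$ with $q=m^ykm^{-x}\in K$. We may replace
$q$ by $q^{-1}$, and $q=1$ gives $G=K$.

\smallskip\emph{Type F1.} Here $q\in\{1,\mu\}$, and $\mu,\widehat\mu$ form
a pair of type D1. Nothing is added.

\smallskip\emph{Type F3.} Here $q\in\{1,a,b,ab\}$. Since $K$ is an
elementary abelian $2$-group, transforming $a,b,\widehat q$ by $(1,z)$
gives the recursion
\[ a=\s(1,1),\qquad b=(a,a),\qquad t=(t,q). \]
So the isomorphism class of $G$ depends on the word $q$ but not on $z$.
For $q=a$ take $z=a$. Then $a,\widehat a$ form a closed pair and $b$ has
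no loop, a case already treated. The values $b$ and $ab$ add two groups.

\smallskip\emph{Type Z1.} Here $q\in\{1,a\}$. This adds one group.

\smallskip\emph{Type Z2.} Here $q=ka^{2(x-y)}$ with $k\in\{a,a^{-2}\}$, so
$q=a^n$ with $|n|\le4$. This adds four groups.

\smallskip\emph{Type D1.} Since $\widehat a=b\in K$, we may multiply $q$ by
$a$ on either side. As $m=a$, this reduces $q$ to $1$ or $b$, and adds one
group.

\smallskip\emph{Type L.} Again $\widehat a=b\in K$, so we may multiply $q$
by powers of $a$ on either side. If $k=b$, then $q\in\{1,b,b^2\}$. If
$k=a$, then $q$ is $a$, $ba$, $ab^{-1}$ or $bab^{-1}=b^2a^{-1}$. In every
case $q$ reduces to $1$, $b$ or $b^2$. This adds two groups.

\smallskip Two types remain.

\smallskip\emph{Type F2.} Here $a=\s$ and $b=1$. Both states are doubled,
so after a reversal $t=(t,k)$ or $t=\s(t,k)$. If $t=(t,b)$, then $t=1$. If
$t=(t,a)$, then transforming $a,t$ by $(1,a)$ gives a pair of type D1. If
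$t=\s(t,b)$, then $t,b$ form a closed pair and $a$ has no loop, a case
already treated. The value $t=\s(t,a)$ adds one group.

\smallskip\emph{Type D2.} Of the eight values of $t$, one is
$\ell_{00}(a)=b\in K$. Since $k^2=1$, we also have
$\ell_{01}(k)=\ell_{10}(k)^{-1}$ for both values of $k$. This adds five
groups.

\smallskip These are the entries of Table~\ref{tab:red}. \qed

\subsection*{Proof of Proposition~\ref{p:irr}}

Fix the activity of $a$. No other state has this activity, so we may
reverse $a$ alone. We therefore regard $w_a$ as unordered, with six
possible values. Let $\rho$ reverse both $b$ and $c$, and let $\tau$
exchange the names $b$ and $c$. The group $\{1,\rho,\tau,\rho\tau\}$ acts
on the irreducible triples and preserves the isomorphism class of the
automaton group.

\medskip\noindent\textbf{The number of triples.} The words $w_b$ are
distributed among the four patterns as follows, where $*$ stands for $b$
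or $c$.
\[
\begin{array}{l|cccc|c}
 & aa & a{*} & {*}a & {*}{*} & \text{total}\\ \hline
 c \text{ occurs in } w_b & 0&1&1&3&5\\
 c \text{ does not occur in } w_b & 1&1&1&1&4
\end{array}
\]
The same holds for occurrences of $b$ in $w_c$. Consider the pairs
$(w_b,w_c)$ with different patterns, and the two conditions ``$c$ occurs
in $w_b$'' and ``$b$ occurs in $w_c$''. Both conditions hold for
$5\cdot5-(1+1+9)=14$ pairs, exactly one holds for
$2(5\cdot4-(1+1+3))=30$ pairs, and neither holds for $4\cdot4-4=12$ pairs.
Irreducibility allows $6$, $3$ and $1$ values of $w_a$, respectively. So
there are
\[ 14\cdot6+30\cdot3+12=186 \]
irreducible triples.

\medskip\noindent\textbf{Orbits.} No triple is fixed by $\tau$, which
exchanges the patterns of $w_b$ and $w_c$.

A triple is fixed by $\rho$ when $b$ and $c$ are doubled. Since their
patterns differ, exactly one of $w_b,w_c$ is $aa$. This gives four orbits
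of size two, represented by
\begin{equation}\label{e:rho}
 (ac,aa,bb),\qquad (bc,aa,bb),\qquad (cc,aa,bb),\qquad (bc,aa,cc).
\end{equation}

A triple is fixed by $\rho\tau$ when $w_a\in\{aa,bc\}$ and $w_c$ is
obtained by reversing $w_b$ and exchanging $b$ and $c$. Since the patterns
differ, $w_b$ contains exactly one $a$. This gives three orbits of size
two, represented by
\begin{equation}\label{e:rhotau}
 (bc,ac,ba),\qquad (aa,ac,ba),\qquad (bc,ab,ca).
\end{equation}

The other triples form $(186-8-6)/4=43$ free orbits. Over both activities
of $a$, the free orbits give at most $86$ groups.

\medskip\noindent\textbf{The triples \eqref{e:rho} with $a$ active.} By
Lemma~\ref{l:doubled}(c), the group $G$ is abelian, and is either torsion
free or an elementary abelian $2$-group. For the third triple it is
elementary abelian, by Lemma~\ref{l:doubled}(b). For the first, second and
fourth triples, the elements $a^2bc$, $a^2b^2c$ and $c$, respectively,
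satisfy $r=(r,r)$ and are trivial. So in these cases
$G=\langle a,b\rangle$. The only possibility outside $\Li$ is $\Z^2$.

\medskip\noindent\textbf{The triples \eqref{e:rho} with $a$ inactive.} By
(S3), $P=\langle\mu a,\mu b,\mu c\rangle$ is one of the abelian groups just
considered. By Lemma~\ref{l:doubled}(a), $a^2=b^2=c^2=1$. Hence
$ab=(\mu a)^{-1}\mu b$ and $ac=(\mu a)^{-1}\mu c$ generate a subgroup $H$
of $P$, which is nontrivial because $ab$ is active. Conjugation by $a$
inverts $H$, and $G=\langle H,a\rangle$. If $P$ is an elementary abelian
$2$-group, so is $G$. Otherwise $H$ is $\Z$ or $\Z^2$, and
$G=H\rtimes\langle a\rangle$. The only possibility outside $\Li$ is
$\Z^2\rtimes C_2$, with $C_2$ acting by inversion.

\medskip\noindent\textbf{The triples \eqref{e:rhotau}.} For each of these,
reversing all states has the same effect as exchanging the names $b$ and
$c$. By (S2), $a^\mu=a$, $b^\mu=c$ and $c^\mu=b$. Transforming by
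$(\mu,\mu)$ therefore exchanges the letters $b$ and $c$ inside the three
words. The first triple becomes $(cb,ab,ca)$, which is the third. The
second becomes $(aa,ab,ca)$, which has the closed pair $\{a,b\}$. So these
triples give at most one group outside $\Li$ for each activity of $a$.

\medskip The total is $86+1+1+2=90$. This proves Proposition~\ref{p:irr},
and with it Theorem~\ref{t:main}. \qed

\subsection*{Proof of Theorem~\ref{t:more}}

In each row of Table~\ref{tab:iso}, the three new generators generate the
group of the automaton on the left. We claim that transforming them by
$(g_0,g_1)$, and calling them $a,b,c$ in the order listed, gives the
automaton on the right. In rows 1--3 we have $b=1$. In rows 1, 4, 5 and 6
all states have square $1$, by Lemma~\ref{l:doubled}(a). For rows 1--5 the
claim follows by substituting the original recursion and the
decompositions below into the rule of Lemma~\ref{l:conj}.
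\[
\begin{array}{lll}
\text{Row 2:} & a^{-1}c^{-1}=\s(a^{-1},c^{-1}a^{-1}),
              & a^{-1}=\s(a^{-1},c^{-1}).\\
\text{Row 3:} & a^{-1}=\s(1,c^{-1}), & ac^{-1}=\s(1,a^{-1}).\\
\text{Row 4:} & cbc=(b,aca).\\
\text{Row 5:} & aba=(cbc,c), & bcb=(cbc,bab).
\end{array}
\]

In row 6, $bcb=(c,bab)$. Transforming $a,b,bcb$ by $(b,b)$ gives
$\s(b,b)$, $(bcb,b)$ and $(bcb,a)$, which is the original recursion with
$bcb$ in place of $c$. Hence $a^h=a$, $b^h=b$ and $(bcb)^h=c$. Transforming
$a,b,c$ by $(bhc,h)$ now gives $\s(c,c)$, $(c,b)$ and $(c,a)$, as claimed.

In row 7, $b=\mu$ and $g_1=a^{-1}c=\s(1,g_1^{-1})$. Put
$e=bg_1=(b,bg_1^{-1})$. Transforming $e,b,c$ by $(1,g_1)$ gives
$(b,e^{-1})$, $\s(e^{-1},e)$ and $\s(e^{-1},c)$. In the solution of this
recursion $e^2=(1,e^{-2})$, so $e^2=1$, and the claim follows.

The results in rows 1, 6 and 7 are reducible. The seven automata on the
left and the two automata $(aa,bc,ba)$ are irreducible. In each of these
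nine, $w_b$ contains no $a$ and $w_c$ has pattern ${*}a$. Such a triple
lies in a free orbit and is the only triple of this form in it. The nine
automata thus represent nine different orbits among the $86$, and the seven
on the left may be dropped from the count. This leaves at most
$120-7=113$ groups. \qed

\end{document}
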